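\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_s}
\newcommand{\dz}{\partial_z}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sech}{sech}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{thm}[lemm]{Theorem}
\newtheorem{rema}[lemm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shallow water waves over a rough bottom]
{A short consistency proof for shallow water waves over a rough bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns water waves of small shallowness parameter $\mu$
over a rapidly oscillating periodic bottom. We give a short proof of
the theorem of Craig, Lannes and Sulem that, away from Bragg
resonances, their two-scale approximation is consistent with the Euler
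equations. The proof uses one explicit approximate potential, one
energy estimate which contains no small parameter, and conservation of
mass. It applies in two and three space dimensions, and it improves
the error in the kinematic equation from $\mu^{3/8}$ to $\mu^{1/2}$.
An example shows that the error $\mu^{3/4}$ in the Bernoulli equation
is optimal, and that its constant is not controlled by any Sobolev
norm of the bottom.
\end{abstract}

\maketitle

\section{Introduction}

Long waves near a coast often travel over a seabed whose features are
much shorter than the waves themselves. When the length of these
features is comparable to the depth, the usual shallow water expansion
does not describe the flow that they generate. Craig, Lannes \& Sulem
\cite{CLS} found an approximation for this regime, made of a shallow
water wave and an oscillating corrector. Their main theorem
\cite[Theorem 4.6]{CLS} says that it satisfies the water wave equations
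up to a small error, provided that the wave does not resonate with the
bottom. Our purpose is to give a short and self-contained proof of this
theorem.

Long wave models over periodic bottoms were derived by Rosales \&
Papanicolaou \cite{RP} and by Craig, Guyenne, Nicholls \& Sulem
\cite{CGNS}. For slowly varying bottoms, the shallow water limit is
justified in the papers of Alvarez-Samaniego \& Lannes \cite{AL} and
Iguchi \cite{I}. Apart from \cite{CLS}, the work closest to ours is the
paper of Gloria \& Lee \cite{GL}. They explain the Ansatz as a two-scale
expansion combined with a limit of small ellipticity contrast, and they
extend the consistency theorem, with the same exponents, to nonperiodic
Lipschitz bottoms. We consider only the periodic case.

The difficulty lies in the expansion of the Dirichlet--Neumann
operator. In \cite{CLS} the potential is split into a smooth and a rough
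part, each with its own boundary value problem. Both parts are expanded,
as are the coefficients of the flattened Laplacian, and powers of $\mu$
are followed through commutator estimates. Second vertical derivatives
are then recovered from the equation, and the surface is reached by
interpolating between two trace inequalities, at the cost of a factor
$\mu^{-1/8}$.

Three choices remove most of this work. First, we measure horizontal
distances in units of the depth. The potential is then harmonic in a
uniformly regular domain, and the elliptic estimate has no small
parameter. Second, we compare the potential only once, with an explicit
function whose defect is given by the chain rule. Third, we compute the
surface flux of the difference from conservation of mass. This requires
only horizontal derivatives of the velocity, so that second vertical
derivatives and trace inequalities for the velocity are not needed, and
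nothing is lost.

The individual tools are known. The Ansatz and the solution of the cell
problem are those of \cite{CLS}, and we verify the properties that we
use. Approximate potentials and energy estimates on a flat strip are
standard in long wave theory \cite{BCL,AL}. So is the expression of the
Dirichlet--Neumann operator through the depth-averaged velocity
\cite[Chapter 3]{L}. Uniformly local Sobolev spaces go back to Kato
\cite{K}; they are used for water waves by Alazard, Burq \& Zuily
\cite{ABZ}, and for the present problem in \cite{GL}.

\subsection{General setting}
Let $d\in\{1,2\}$, $0<\mu\le1$ and $\gamma=\sqrt\mu$. The bottom profile
$b$ is a continuous real function on $\T^d=\R^d/(2\pi\Z)^d$. In
dimensionless variables the fluid occupies the region
$-1+\gamma b(X/\gamma)<z<\zeta(X,t)$, $X\in\R^d$. The velocity potential
$\Phi$ is the variational solution of $(\mu\Delta+\dz^2)\Phi=0$ which
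equals $\psi$ on the surface and has zero conormal derivative on the
bottom. The Dirichlet--Neumann operator is
\[
 G\psi=(\dz\Phi-\mu\nabla\zeta\cdot\nabla\Phi)_{|z=\zeta},
\]
and the water wave equations are $E_1=E_2=0$, where
\begin{equation}\label{ww}
\begin{aligned}
 E_1(\zeta,\psi)&=\dt\zeta-\tfrac1\mu G\psi,\\
 E_2(\zeta,\psi)&=\dt\psi+\zeta+\tfrac12|\nabla\psi|^2
   -\mu\,\frac{(\frac1\mu G\psi+\nabla\zeta\cdot\nabla\psi)^2}
              {2(1+\mu|\nabla\zeta|^2)}.
\end{aligned}
\end{equation}

\subsection{Presentation of results}
Let $(\zeta_0,\psi_0)$ solve the shallow water equations on
$\R^d\times[-T,T]$. With $h_0=1+\zeta_0$ and $V_0=\nabla\psi_0$, these are
\begin{equation}\label{sw}
 \dt\zeta_0+\nabla\cdot(h_0V_0)=0,\qquad
 \dt\psi_0+\zeta_0+\tfrac12|V_0|^2=0.
\end{equation}
As in \cite{CLS}, we suppose that
\begin{equation}\label{hyp}
 h_0\ge\alpha_0>0,\qquad
 M:=\sup_{|t|\le T}\big(|\zeta_0|_{C^4}+|V_0|_{H^4}\big)<\infty.
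\end{equation}
Let $K=\{k\in\Z^d\setminus\{0\}:\hat b_k\ne0\}$ and
$\sigma_k=|k|\tanh(h_0|k|)-(k\cdot V_0)^2$. The nonresonance condition of
\cite{CLS} is that, for some $\delta>0$ and $0<\bar h<\alpha_0$,
\begin{equation}\label{nr}
 |\sigma_k|>\delta e^{-\bar h|k|}
 \quad\text{on }\R^d\times[-T,T],\text{ for all }k\in K.
\end{equation}
The approximate solution is
\begin{equation}\label{ansatz}
 \zeta_a=\zeta_0+\gamma\zeta_1(X,X/\gamma,t),\qquad
 \psi_a=\psi_0+\gamma^2\psi_1(X,X/\gamma,t),
\end{equation}
with the locally stationary correctors
\begin{equation}\label{corr}
 \psi_1=-\sum_{k\in K}\frac{i(k\cdot V_0)\sech(h_0|k|)}{\sigma_k}\,
        \hat b_k\,e^{ik\cdot Y},\qquad
 \zeta_1=-V_0\cdot\nabla_Y\psi_1 .
\end{equation}
We keep the standing assumption of \cite{CLS} that the true depth does
not vanish,
\begin{equation}\label{depth}
 h:=1+\zeta_a-\gamma b(X/\gamma)\ge\alpha>0 .
\end{equation}
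Since $\zeta_1$ turns out to be bounded, this holds with
$\alpha=\alpha_0/2$ for small $\mu$.

Under these hypotheses we prove, in Theorem \ref{main}, that
\[
 |E_1(\zeta_a,\psi_a)|_{L^2}\le C\mu^{1/2},\qquad
 |E_2(\zeta_a,\psi_a)|_{H^{1/2}}\le C\mu^{3/4}.
\]
The exponents in \cite{CLS} are $3/8$ and $3/4$.

One point in the original statement needs correction. There the constant
is said to depend on $b$ only through $|b|_{L^2}$. Ours also depends on
the degree $N=\sup_{k\in K}|k|$ of $b$. This is not an additional
hypothesis, because \eqref{nr} forces $N$ to be finite unless the fluid
is at rest (Lemma \ref{finite}). Moreover, the estimate on $E_2$ is false
if $N$ is omitted from the constant or replaced by a Sobolev norm of $b$
(Proposition \ref{example}).

Section \ref{sec2} contains the elliptic estimate and Section \ref{sec3}
the expansion of $G\psi_a$. The theorem is proved in Section \ref{sec41}.
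Section \ref{sec42}, on the constant, plays no part in its proof.

\section{The Laplace equation in the fast variable}\label{sec2}

Set $x=X/\gamma$. At a fixed time, the fluid domain of \eqref{ansatz}
becomes
\[
 \Omega=\{z_-(x)<z<z_+(x)\},\qquad
 z_-=-1+\gamma b(x),\quad z_+=\zeta_a(\gamma x).
\]
Writing $\partial_\pm u=(\dz u-\nabla_xz_\pm\cdot\nabla_xu)_{|z=z_\pm}$,
we have
\begin{equation}\label{laplace}
 \Delta_{x,z}\Phi=0,\qquad \Phi_{|z=z_+}=\psi_a,\qquad
 \partial_-\Phi=0,\qquad G\psi_a=\partial_+\Phi .
\end{equation}
We use on $\Omega$ the coordinates $(x,s)\in\R^d\times(0,1)$ given by
$z=Z(x,s):=z_-+sh$, where $h=z_+-z_-$.

\subsection{Notation}
Unless stated otherwise, $C$ and the word ``bounded'' refer to bounds
which depend only on $\alpha_0,\alpha,\delta,T,M,N$ and $|b|_{L^2}$.

The norm of $H^m_\ul(\R^d)$ is the supremum of the $H^m$ norms over unit
cubes. We use two standard consequences of the Sobolev embeddings in
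dimension $d\le2$. First, for an integer $m\ge2$, the space
$H^m_\ul\subset L^\infty$ is an algebra, it is stable under composition
with smooth functions, and it acts boundedly by multiplication on $H^j$
for $0\le j\le m$. Second, since $H^1\subset L^4$ and
$W^{1,4/3}\subset H^{1/2}$,
\begin{equation}\label{prod}
 |fg|_{H^{1/2}}\le C|f|_{H^1}|g|_{H^1}.
\end{equation}

For a function of $x$, we write
\[
 f=O_m(\epsilon)\qquad\text{if}\qquad
 \gamma^{d/2}|f|_{H^m(\R^d_x)}\le C\epsilon .
\]
For a function of $(x,s)$ we require this of each $\ds^jf$, uniformly in
$s$. The factor $\gamma^{d/2}$ comes from $dX=\gamma^ddx$; in the original
variable,
\begin{equation}\label{back}
 f=O_m(\epsilon)\quad\Longrightarrow\quad
 |f|_{H^m(\R^d_X)}\le C\epsilon\gamma^{-m}\qquad(m\ge0).
\end{equation}

A \emph{profile of order} $m\in\{2,3,4\}$ is a function $f(X,Y,s)$ which
is smooth in $(Y,s)\in\T^d\times[0,1]$ with values in $H^m(\R^d_X)$, each
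derivative being bounded. We identify it with its realization
$f(\gamma x,x,s)$, so that
$\nabla_x=\gamma\nabla=\nabla_Y+\gamma\nabla_X$ at fixed $s$. Then
\begin{equation}\label{real}
 \text{a profile of order $m$ is $O_m(1)$, and is bounded in
 $H^m_\ul(\R^d_x)$.}
\end{equation}
For a function of $X$ alone this follows by scaling, because
$H^m\subset L^\infty$ and each $x$-derivative brings a factor
$\gamma\le\gamma^{d/2}$. The general case follows by summing the Fourier
series in $Y$.

\subsection{Estimate on the flux through the surface}
In the coordinates $(x,s)$ we have $dz=h\,ds$ and
\begin{equation}\label{A}
 \nabla_{x,z}=A\nabla_{x,s},\qquad
 A=\begin{pmatrix}I&-h^{-1}\nabla_xZ\\0&h^{-1}\end{pmatrix}.
\end{equation}
Let $\|f\|_m^2=\int_0^1|f(\cdot,s)|^2_{H^m(\R^d_x)}\,ds$.

\begin{lemm}\label{flux}
Let $z_\pm\in H^4_\ul$ with $z_+-z_-\ge\alpha$, and let $u$ be a weak
solution of
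\[
 \Delta_{x,z}u=f,\qquad u_{|z=z_+}=0,\qquad \partial_-u=g,
\]
with $\nabla_{x,z}u\in L^2(\Omega)$. Then
\[
 |\partial_+u|_{H^1}\le C\big(\|f\|_1+|g|_{H^2}\big),
\]
where $C$ depends only on $\alpha$ and $|z_\pm|_{H^4_\ul}$.
\end{lemm}

\begin{proof}
Set $R=\|f\|_1+|g|_{H^2}$ and $U=\nabla_{x,s}u$. The matrix $P=hA^TA$ is
bounded in $H^3_\ul$, uniformly in $s$. It is uniformly positive definite,
since $h\ge\alpha$ and $A^{-1}$ is bounded. For every $v\in H^1$ which
vanishes at $s=1$,
\[
 \iint PU\cdot\nabla_{x,s}v\,dx\,ds
   =-\iint hfv\,dx\,ds-\int g\,v_{|s=0}\,dx ,
\]
and integration in $s$ gives
$\|v\|_1+|v_{|s=0}|_{L^2}\le C\|\nabla_{x,s}v\|_0$.

Take $v=(-1)^{|\beta|}\partial_x^{2\beta}u$ with $|\beta|=0,1,2$ in turn;
as usual, this is justified by using difference quotients in place of
derivatives. Since
$\|\partial_x^\beta(hf)\|_{-1}+|\partial_x^\beta g|_{L^2}\le CR$, the
right-hand side is at most $CR\|\partial_x^\beta U\|_0$. Hence
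\[
 \|\partial_x^\beta U\|_0\le CR+C\|[\partial_x^\beta,P]U\|_0 .
\]
The commutator is respectively $0$, $(\partial_iP)U$, or
$\partial_i((\partial_jP)U)+(\partial_iP)\partial_jU$. As $\nabla_xP$ is
bounded in $H^2_\ul$, its norm is at most $C\|U\|_{|\beta|-1}$. We conclude
that $\|U\|_2\le CR$.

Green's formula with a test function independent of $z$ expresses
conservation of mass:
\[
 \partial_+u=g+\int_0^1hf\,ds-\nabla_x\cdot Q,\qquad
 Q=\int_0^1\big(h\nabla_xu-\ds u\,\nabla_xZ\big)\,ds .
\]
Here $Q$ is the integral over the depth of the horizontal velocity,
written in the coordinates $(x,s)$. Since $|Q|_{H^2}\le C\|U\|_2$, the
lemma follows.
\end{proof}

\section{Multiple scale expansion of the potential}\label{sec3}

\subsection{Nonresonance and regularity of the correctors}
Each derivative of \eqref{corr} in $X$ or $t$ produces a further small
divisor $\sigma_k$. The next lemma shows that this causes no problem of
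convergence.

\begin{lemm}\label{finite}
Under \eqref{hyp} and \eqref{nr}, either $K$ is finite or $V_0\equiv0$.
\end{lemm}

\begin{proof}
Fix $t$ and $k\in K$. Since $V_0\to0$ at infinity, $\sigma_k>0$ for large
$|X|$. As $\sigma_k$ is continuous and never vanishes, it is positive
everywhere, and so $(k\cdot V_0)^2\le|k|$. If $K$ is infinite, choose
$k_n\in K$ with $|k_n|\to\infty$ and $k_n/|k_n|\to\omega$. Then
$\omega\cdot V_0\equiv0$. Because $V_0$ is a gradient,
$(\omega\cdot\nabla)V_0=\nabla(\omega\cdot V_0)=0$, and the decay at
infinity gives $V_0\equiv0$.
\end{proof}

If $V_0\equiv0$, then $\zeta_0$ is constant, the correctors vanish, and
$E_1=E_2=0$. From now on we therefore take $N<\infty$.

\begin{lemm}\label{reg}
The correctors $\zeta_1,\psi_1$ are profiles of order $4$, and
$\dt\zeta_1,\dt\psi_1$ are profiles of order $2$.
\end{lemm}

\begin{proof}
Each of the finitely many Fourier coefficients of $\zeta_1$ and $\psi_1$
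has the form $\hat b_k\,V_0\cdot F_k(h_0,V_0)$, where $F_k$ is smooth away
from $\sigma_k=0$. The pair $(h_0,V_0)$ is bounded in $H^4_\ul(\R^d_X)$ and
$|\sigma_k|\ge\delta e^{-\alpha_0N}$. Thus $F_k(h_0,V_0)$ is bounded in
$H^4_\ul$, and its product with $V_0$ is bounded in $H^4$.

For the time derivatives it suffices, by the chain rule, to bound
$\dt\zeta_0$ and $\dt V_0$ in $H^2$. By \eqref{sw}, both $\dt\zeta_0$ and
$\dt V_0+\nabla\zeta_0$ are bounded in $H^3$. Integrated in time, the
second bound controls the mean of $\nabla\zeta_0$ over $[-T,T]$ in $H^2$,
and the first controls its deviation from that mean. So $\nabla\zeta_0$ is
bounded in $H^2$, and hence so is $\dt V_0$.
\end{proof}

By \eqref{real}, $z_\pm$ are therefore bounded in $H^4_\ul(\R^d_x)$, and
Lemma \ref{flux} applies with a constant independent of $\mu$.

\subsection{The cell problem}
Let $\psi_{1,k}$ be the Fourier coefficients of $\psi_1$, and define
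\begin{multline*}
 \varphi(X,Y,s)=\tfrac12(1-s^2)h_0^2\,\nabla\cdot V_0\\
 +\sum_{k\in K}\Big(\frac{\cosh(sh_0|k|)}{\cosh(h_0|k|)}\,\psi_{1,k}
 +\frac{\sinh((s-1)h_0|k|)}{|k|\cosh(h_0|k|)}\,i(k\cdot V_0)\hat b_k\Big)
 e^{ik\cdot Y}.
\end{multline*}
The first term is the classical shallow water correction, and the sum is
the cell solution of \cite{CLS}. By \eqref{hyp} and Lemma \ref{reg},
$\varphi$ is a profile of order $3$. With
$\nabla_0=(\nabla_Y,h_0^{-1}\ds)$, differentiation term by term gives
\begin{equation}\label{cell}
 \nabla_0\cdot\nabla_0\varphi=-\nabla\cdot V_0,\qquad
 \varphi_{|s=1}=\psi_1,\qquad
 h_0^{-1}\ds\varphi_{|s=0}=V_0\cdot\nabla_Yb .
\end{equation}
By \eqref{corr}, the coefficient of $e^{ik\cdot Y}$ in
$h_0^{-1}\ds\varphi_{|s=1}$ is, for $k\in K$,
\[
 |k|\tanh(h_0|k|)\psi_{1,k}+i(k\cdot V_0)\sech(h_0|k|)\hat b_k
 =(k\cdot V_0)^2\psi_{1,k}.
\]
This is also the coefficient of $V_0\cdot\nabla_Y\zeta_1$. Therefore
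\begin{equation}\label{w0}
 h_0^{-1}\ds\varphi_{|s=1}=w_0:=-h_0\nabla\cdot V_0+V_0\cdot\nabla_Y\zeta_1 .
\end{equation}

\subsection{Expansion of the Dirichlet--Neumann operator}

\begin{prop}\label{DN}
Under \eqref{sw}--\eqref{depth},
\[
 \tfrac1\mu G\psi_a=-\nabla\cdot(h_0V_0)+O_1(\gamma).
\]
\end{prop}

\begin{proof}
We compare $\Phi$ with
\[
 \Phi_a=\psi_0(\gamma x)+\gamma^2\varphi(\gamma x,x,s),
\]
which has the same value $\psi_a$ on the surface. We have
$h=h_0+\gamma(\zeta_1-b)$ and $\nabla_xZ=\gamma p$, where
\[
 p=(1-s)\nabla_Yb+s\nabla\zeta_a,\qquad
 \nabla\zeta_a=\nabla\zeta_0+\nabla_Y\zeta_1+\gamma\nabla_X\zeta_1 .
\]
By \eqref{real} and \eqref{depth}, the functions $p$, $b-\zeta_1$, $1/h$
and $1/h_0$ are bounded in $H^3_\ul(\R^d_x)$. So for any profile $f$ of
order $3$, formula \eqref{A} gives
\begin{equation}\label{chain}
 \nabla_{x,z}f=\nabla_0f
 +\gamma\Big(\nabla_Xf-\frac ph\,\ds f,\ \frac{b-\zeta_1}{hh_0}\,\ds f\Big)
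 =\nabla_0f+O_2(\gamma).
\end{equation}
In particular,
\begin{equation}\label{grad}
 \nabla_{x,z}\Phi_a=(\gamma V_0,0)+\gamma^2\nabla_0\varphi+O_2(\gamma^3).
\end{equation}

\smallskip\noindent
- \emph{The interior.} Take the divergence of \eqref{grad}. The components
of $\nabla_0\varphi$ are profiles of order $3$, so \eqref{chain} applies to
them. By \eqref{A}, $\nabla_{x,z}$ maps $O_2(\gamma^3)$ to
$O_1(\gamma^3)$. Using \eqref{cell}, we find
\[
 \Delta_{x,z}\Phi_a
 =\gamma^2\big(\nabla\cdot V_0+\nabla_0\cdot\nabla_0\varphi\big)
  +O_1(\gamma^3)=O_1(\gamma^3).
\]

\smallskip\noindent
- \emph{The boundaries.} Again by \eqref{grad},
\[
 (-\gamma p,1)\cdot\nabla_{x,z}\Phi_a
 =\gamma^2\big(h_0^{-1}\ds\varphi-p\cdot V_0\big)+O_2(\gamma^3).
\]
Evaluating at $s=0$ with \eqref{cell}, and at $s=1$ with \eqref{w0}, we get
\[
 \partial_-\Phi_a=O_2(\gamma^3),\qquad
 \partial_+\Phi_a=-\gamma^2\nabla\cdot(h_0V_0)+O_2(\gamma^3).
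\]

\smallskip
In view of \eqref{laplace}, Lemma \ref{flux} applies to $u=\Phi-\Phi_a$
with $f=O_1(\gamma^3)$ and $g=O_2(\gamma^3)$. It gives
$G\psi_a-\partial_+\Phi_a=O_1(\gamma^3)$, and we divide by $\mu=\gamma^2$.
\end{proof}

\section{Error estimates for the water wave equations}

\subsection{Consistency analysis}\label{sec41}
We can now state and prove the main result.

\begin{thm}\label{main}
Let $d\in\{1,2\}$, and let $(\zeta_0,\psi_0)$ be a solution of \eqref{sw}
which satisfies \eqref{hyp} and \eqref{nr}. Define $(\zeta_a,\psi_a)$ by
\eqref{ansatz} and \eqref{corr}. For all $|t|\le T$, and all $\mu\in(0,1]$
for which \eqref{depth} holds,
\[
 |E_1(\zeta_a,\psi_a)|_{L^2}\le C\mu^{1/2}\le C\mu^{3/8},\qquad
 |E_2(\zeta_a,\psi_a)|_{H^{1/2}}\le C\mu^{3/4}.
\]
If $V_0\equiv0$, both errors vanish. Otherwise $N$ is finite, and $C$
depends only on $\alpha_0,M,|b|_{L^2}$ and on $\alpha,\delta,T,N$.
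\end{thm}

\begin{proof}
By \eqref{sw}, Proposition \ref{DN} and Lemma \ref{reg},
\[
 E_1=\gamma\dt\zeta_1+O_1(\gamma)=O_1(\gamma),
\]
and \eqref{back} with $m=0$ gives the first estimate.

For the second, set $w=\frac1\mu G\psi_a+\nabla\zeta_a\cdot\nabla\psi_a$
and substitute
$\nabla\psi_a=V_0+\gamma\nabla_Y\psi_1+\gamma^2\nabla_X\psi_1$ in
\eqref{ww}. The terms of order $1$ cancel by \eqref{sw}, and those of order
$\gamma$ cancel because $\zeta_1+V_0\cdot\nabla_Y\psi_1=0$. What remains is
\[
 \frac{E_2}{\gamma^2}=\dt\psi_1+V_0\cdot\nabla_X\psi_1
 +\tfrac12|\nabla_Y\psi_1+\gamma\nabla_X\psi_1|^2
 -\frac{w^2}{2(1+\gamma^2|\nabla\zeta_a|^2)} .
\]
Recall that $\nabla\zeta_a$ and $w_0$ are bounded in $H^3_\ul(\R^d_x)$.
Proposition \ref{DN} gives $w=w_0+\rho$ with $\rho=O_1(\gamma)$. Then
$w_0\rho=O_1(\gamma)$, while \eqref{prod} gives
$\rho^2=O_{1/2}(\gamma^{2-d/2})$. As $d\le2$, it follows that
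$w^2=w_0^2+O_{1/2}(\gamma)$. Also, $(1+\gamma^2|\nabla\zeta_a|^2)^{-1}-1$
has norm at most $C\gamma^2$ in $H^3_\ul$. Hence
\begin{equation}\label{E2}
 \frac{E_2}{\gamma^2}=\cE+O_{1/2}(\gamma),\qquad
 \cE=\dt\psi_1+V_0\cdot\nabla_X\psi_1+\tfrac12|\nabla_Y\psi_1|^2
     -\tfrac12w_0^2 .
\end{equation}
By Lemma \ref{reg}, $\cE$ is a profile of order $2$. Thus
$E_2=O_{1/2}(\gamma^2)$, and \eqref{back} with $m=1/2$ gives
$|E_2|_{H^{1/2}}\le C\gamma^{3/2}=C\mu^{3/4}$.
\end{proof}

\subsection{Near resonances and the size of the constant}\label{sec42}
All norms in this subsection are taken in the variable $X$. Let $\cE_k$ be
the Fourier coefficients of $\cE$, of which finitely many are nonzero. From
\eqref{E2}, Plancherel's theorem and the inequality
\[
 \big|(\gamma^2+|k+\gamma\xi|^2)^{1/4}-|k|^{1/2}\big|
 \le\gamma^{1/2}(1+|\xi|^2)^{1/4},
\]
we obtain
\begin{equation}\label{lead}
 \Big|\mu^{-3/4}(1-\Delta)^{1/4}E_2
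   -\sum_k|k|^{1/2}\cE_k\,e^{ik\cdot X/\gamma}\Big|_{L^2}\le C\gamma^{1/2}.
\end{equation}
Distinct modes are asymptotically orthogonal, by the Riemann--Lebesgue
lemma. Therefore
\begin{equation}\label{limit}
 \lim_{\mu\to0}\mu^{-3/4}|E_2|_{H^{1/2}}
 =\Big(\sum_k|k|\,|\cE_k|_{L^2}^2\Big)^{1/2}.
\end{equation}

\begin{prop}\label{example}
Let $d=1$, $\alpha_0=\delta=T=1$ and $\bar h=9/10$. There are bottoms $b_n$
which tend to zero in every Sobolev space, and solutions of \eqref{sw}
satisfying \eqref{hyp} and \eqref{nr} with $M\le1$, for which the limit
\eqref{limit} at $t=0$ tends to infinity with $n$. Thus the exponent $3/4$
is optimal, and $N$ cannot be replaced in Theorem \ref{main} by a Sobolev
norm of $b$.
\end{prop}

\begin{proof}
Take $b_n=2e^{-n/10}\cos(nY)$ and $\eta=e^{-9n/10}$. Fix
$\theta\in C_c^\infty(\R;[0,1])$ equal to $1-X^2$ near $0$, and consider
the simple wave solution of \eqref{sw} given by
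\[
 h_0=(1+\tfrac12V_0)^2,\qquad
 \dt V_0+(V_0+\sqrt{h_0})\,\partial_XV_0=0,\qquad
 V_0(\cdot,0)=\varepsilon\theta .
\]
On it $\sigma_n$ is a function of $V_0\ge0$ alone, and
$\sigma_n(V_0)=n-n^2V_0^2+O(ne^{-2n})$. Let $\varepsilon$ be the least
positive root of $\sigma_n(\varepsilon)=2\eta$, so that
$\varepsilon\sim n^{-1/2}$. For large $n$, the method of characteristics
gives a smooth solution for $|t|\le1$, with $M\le1$ and
$0\le V_0\le\varepsilon$. Hence \eqref{hyp} and \eqref{nr} hold, and
\eqref{depth} holds with $\alpha=1/2$ for small $\mu$.

The coefficient $q=\psi_{1,n}=-inV_0\sech(nh_0)e^{-n/10}/\sigma_n$ is also
a function of $V_0$ alone, so \eqref{E2} gives
\[
 \cE_n=-\sqrt{h_0}\,\partial_Xq+n^2h_0V_0^2(\partial_XV_0)\,q .
\]
Since $|q|\le n\varepsilon e^{-n/5}$, the last term tends to zero in $L^2$.
At $t=0$ we have $|q(0)|=e^{-n/5+O(\sqrt n)}$. From $X=0$ to
$X=\sqrt\eta$, the numerator of $q$ changes by a factor $1+o(1)$, while
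$\sigma_n$ goes from $2\eta$ to $(2+o(1))n\eta$. Thus
$|q(\sqrt\eta)|\le\frac12|q(0)|$, and by the Cauchy--Schwarz inequality
\[
 |\partial_Xq|_{L^2}\ge\tfrac12|q(0)|\,\eta^{-1/4}
 =e^{n/40+O(\sqrt n)} .
\]
It follows that $|\cE_n|_{L^2}\to\infty$.
\end{proof}

\begin{rema}
The dependence on $b$ stated in \cite{CLS} is recovered, for small $\mu$,
when $2\bar h<\alpha_0$. Indeed, $\cE$ contains at most one derivative of
$\psi_1$ in $(X,t)$. The modes of $\psi_1$ and of these derivatives contain
at most two small divisors, so they decay like a power of $|k|$ times
$e^{-(\alpha_0-2\bar h)|k|}|\hat b_k|$. Hence
$\sum_k|k|^{1/2}|\cE_k|_{L^2}$ is bounded in terms of
$\alpha_0,\bar h,\delta,T,M$ and $|b|_{L^2}$. By \eqref{lead} and Theorem
\ref{main}, the estimates with exponents $3/8$ and $3/4$ then hold for
$\mu\le\mu_0$ with a constant depending only on these quantities. The
degree $N$ enters only through $\mu_0$.
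\end{rema}

\end{document}
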